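\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mL}{\mathcal L}
\newcommand{\mI}{\mathcal I}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Exact formulae for ranks of partitions via Ford circles}
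\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Sun showed that for a prime modulus, Bringmann's asymptotic series for
the coefficients of the rank generating function converges to the exact value.
We give a short proof, valid for every modulus. We subtract the principal parts
inside the Ford circles and pair the remainder with one Poincar\'e series of
Selberg. The proof needs no Maass--Poincar\'e series, Whittaker functions or
vector-valued forms, and no estimate has to be uniform in the index of the
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Rademacher \cite{Rad37} turned the Hardy--Ramanujan asymptotic expansion of the
partition function $p(n)$ into a convergent series, and later simplified his
proof by integrating along Ford circles \cite{Rad43}. This paper concerns the
analogous series for Dyson's rank, the largest part of a partition minus its
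number of parts.

Write $e(x)=e^{2\pi ix}$, and $q^\lambda=e(\lambda z)$ for $z=x+iy\in\HH$. If
$N(k,n)$ counts the partitions of $n$ with rank $k$, then
\begin{equation}\label{eq:R}
\mR(w;q):=1+\sum_{n\ge1}\sum_{k\in\Z}N(k,n)w^kq^n
=\sum_{j\ge0}\frac{q^{j^2}}{\prod_{k=1}^j(1-wq^k)(1-w^{-1}q^k)}.
\end{equation}
Let $A(\frac\ell u;n)$ be the coefficient of $q^n$ in $\mR(e(\frac\ell u);q)$.

For $u=2$, the exact formula for $A(\frac\ell u;n)$ is the Andrews--Dragonette
conjecture, proved by Bringmann and Ono \cite{BO06}. For odd $u$, Bringmann
\cite{Br09} obtained a finite sum with error $O(n^\ep)$, and it was asserted in
\cite{BO12} that the corresponding infinite series should be exact. Sun proved
this for $u=3$ in \cite{Sun3} and for all primes $u\ge5$ in
\cite[Theorem~1.4]{Sun}. More recently, Andersen and Anderson \cite{AA} found
exact formulae for the mock theta functions of Ramanujan's last letter by
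bounding sums of Kloosterman sums for Weil representations. Jennings-Shaffer and
Uncu \cite[\S8]{JU} consider unitary representations and outline further
formulae by the method of Maass--Poincar\'e series.

Throughout, we fix coprime integers $1\le\ell<u$ and an integer $n\ge1$, and put
\[
\beta=\frac\ell u,\qquad m=n-\frac1{24}.
\]
Implied constants may depend on $u$ and $n$. For an integer $r\ge0$, let
\[
\delta_r(\alpha)=\tfrac32\alpha^2-(r+\tfrac12)\alpha+\tfrac1{24}
=\tfrac32(\alpha-\tfrac16)^2-r\alpha,
\]
and let $x_r$ be the unique zero of $\delta_r$ in $(0,\frac16]$. For $c\in\Z$,
let $\alpha_c$ be the distance from $c\beta$ to $\Z$, and write
\begin{equation}\label{eq:t}
c\beta=t+\ep\alpha_c,\qquad t\in\Z,\quad \ep=\pm1.
\end{equation}
Let $s(d,c)$ be the Dedekind sum. For $c>0$, with $ad\equiv1\pmod c$, define
\begin{align}
S_\infty(c)&=e(-\tfrac18)(-1)^t\sum_{d\,(c)^*}
\frac{e^{-\pi is(d,c)}}{\sin(\pi a\beta)}\,
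e\Big(\frac{nd}c-\frac{3ta\beta}2\Big)&&(u\mid c),\label{eq:Sinf}\\
S_r(c)&=\ep(-1)^t\sum_{d\,(c)^*}e^{-\pi is(d,c)}\,
e\Big(\frac{nd-h_ra}c\Big)&&(0<\alpha_c<x_r),\label{eq:Sr}
\end{align}
where $d$ runs over the units modulo $c$ and
$h_r=\frac32t^2+\ep(r+\frac12)t\in\Z$.

\begin{theorem}\label{thm:main}
For all coprime $1\le\ell<u$ and all $n\ge1$,
\begin{equation}\label{eq:main}
\begin{split}
A\Big(\frac\ell u;n\Big)&=\frac{2\pi e(-\frac18)\sin(\pi\beta)}{(24n-1)^{1/4}}
\sum_{c>0:\,u\mid c}\frac{S_\infty(c)}c\,
I_{\frac12}\Big(\frac{\pi\sqrt{24n-1}}{6c}\Big)\\
&\quad+\frac{4\pi\sin(\pi\beta)}{m^{1/4}}
\sum_{\substack{r\ge0\\x_r^{-1}<u}}\ \sum_{\substack{c>0\\0<\alpha_c<x_r}}
\delta_r(\alpha_c)^{\frac14}\frac{S_r(c)}c\,
I_{\frac12}\Big(\frac{4\pi\sqrt{\delta_r(\alpha_c)m}}c\Big).
\end{split}
\end{equation}
Each series converges when summed in order of increasing $c$.
\end{theorem}

\begin{remark}\leavevmode
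\begin{enumerate}
\item For a prime $u=p\ge5$ this is \cite[Theorem~1.4]{Sun}. Indeed, we check in
\S\ref{sec:match} that, in the notation of that paper,
\begin{equation}\label{eq:match}
S_\infty(c)=S^{(\ell)}_{\infty\infty}(0,n,c,\mu_p),\qquad
S_r(a)=S^{(\ell)}_{0\infty}\big(\lceil-p\delta_r(\alpha_a)\rceil,n,a,\mu_p;r\big).
\end{equation}
For odd $u$, the terms of \eqref{eq:main} are the complex conjugates of
Bringmann's, rewritten with the nearest integer $t$ in place of
$\lfloor c\beta\rfloor$.

\item The method of \cite{BO06,Sun} rebuilds the whole harmonic Maass form from
Maass--Poincar\'e series, continued beyond their region of convergence. In
\cite{Sun} this requires bounds for sums of Kloosterman sums at two cusps, for
both signs of $n$ and uniformly in $n$, and then the Bruinier--Funke theory to
identify the result. We study only one Fourier coefficient. After the principal
parts are subtracted inside the Ford circles, this coefficient tends to the
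difference of the two sides of \eqref{eq:main}, up to a constant factor, as
$y\to0$. A non-zero limit would give its Mellin transform a pole, and a pole can
only come from a holomorphic form of weight $\frac12$.

\item We quote three results: the Serre--Stark theorem, the basic spectral
properties of the Laplacian, and Zwegers' transformation law
(Theorems~\ref{thm:SS}, \ref{thm:Ro} and~\ref{thm:Zw}). The proof in \cite{Sun}
also relies on the first two, and on Garvan's form \cite{Ga} of the third. We
quote no estimate for Kloosterman sums or their sums.

\item Several ideas are borrowed. The contour is Rademacher's \cite{Rad43}.
Lemma~\ref{lem:U} is due to Selberg \cite{Se} and Goldfeld and Sarnak \cite{GS}.
Section~\ref{sec:sums} follows the method of \cite{GS}, as \cite{Sun} does, with
the second Poincar\'e series chosen so that the integral is elementary.
Lemma~\ref{lem:hol} extends an argument of \cite{Sun} to all $u$.
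\end{enumerate}
\end{remark}

Section~\ref{sec:theory} recalls the background in weight $\frac12$.
Section~\ref{sec:rank} computes the principal parts and Kloosterman sums attached
to the rank. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, assuming
one convergence statement, which is proved in Section~\ref{sec:sums}.

\section{Weight \texorpdfstring{$\frac12$}{1/2} theory}\label{sec:theory}

\subsection{Multiplier systems}
Let $S=\mat0{-1}10$, $T=\mat1101$ and $\Gamma_\infty=\{\pm T^j:j\in\Z\}$, and let
$\mF$ be the standard fundamental domain of $\SL_2(\Z)$. For
$M=\mat abcd\in\SL_2(\Z)$ we set
\[
(f|M)(z)=\frac{\eta(Mz)}{(cz+d)\eta(z)}f(Mz)=\nu_\eta(M)(cz+d)^{-\frac12}f(Mz),
\]
where $\nu_\eta$ is the multiplier of Dedekind's $\eta$ and powers take their
principal values. This is the weight $1$ action on $\eta f$, so it is a right
action, and $f|(-I)=-f$. For $c>0$, Dedekind's formula is
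\begin{equation}\label{eq:eta}
\nu_\eta(M)=e(-\tfrac18)e^{-\pi is(d,c)}e\Big(\frac{a+d}{24c}\Big).
\end{equation}

\subsection{Holomorphic modular forms}
Let $\nu_\theta$ be the multiplier of $\sum_{k\in\Z}q^{k^2}$. On $\Gamma_1(576)$
it takes the values $\pm1$, and there it is also the multiplier of $\eta(24z)$.

\begin{theorem}[Serre--Stark \cite{SS}]\label{thm:SS}
For $4\mid N$, the space $M_{\frac12}(\Gamma_1(N),\nu_\theta)$ is spanned by the
series $\sum_{k\in\Z}\psi(k)q^{Dk^2}$, where $D\ge1$ and $\psi$ is an even
primitive character whose conductor $N_\psi$ satisfies $4N_\psi^2D\mid N$.
\end{theorem}

\subsection{The Laplacian}
Let $\Gamma\supset\Gamma_\infty$ have finite index in $\SL_2(\Z)$, and let $\chi$
be a unitary character of $\Gamma$ with $\chi(-I)=-1$. Let $\mL$ be the Hilbert
space of functions that satisfy $f|\gamma=\chi(\gamma)f$ for $\gamma\in\Gamma$
and have finite norm under
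\[
\langle f,g\rangle=\int_{\Gamma\backslash\HH}f\,\overline g\,y^{\frac12}\,\frac{dx\,dy}{y^2}.
\]
These functions have weight $\frac12$ and multiplier $\chi\overline{\nu_\eta}$. Put
$\Delta=-y^2(\partial_x^2+\partial_y^2)+\frac i2y(\partial_x+i\partial_y)$.

\begin{theorem}[Roelcke \cite{Ro}; see also \cite{Sa}]\label{thm:Ro}
On the $C^2$ functions $f$ with $f,\Delta f\in\mL$, the operator $\Delta$ is
non-negative and essentially self-adjoint. Its spectrum in $[0,\frac1{16})$
consists of isolated eigenvalues. Its kernel consists of the holomorphic modular
forms in $\mL$.
\end{theorem}

The references work with $y^{1/4}f$, which shifts the spectrum by $\frac3{16}$.
Our interval $[0,\frac1{16})$ is their $[\frac3{16},\frac14)$.

We will also use the bound
\begin{equation}\label{eq:maj}
\sup_{z\in\HH}\sum_{M\in\Gamma_\infty\backslash\SL_2(\Z)}
(\im Mz)^Be^{-\lambda\im Mz}<\infty\qquad(B>1,\ \lambda>0),
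\end{equation}
which is locally uniform in $B$. To see it, take $z\in\mF$. The identity term is
bounded, and the other terms have sum $O(y^{1-B})$, as for the Eisenstein series.

\section{The completed rank generating function}\label{sec:rank}

\subsection{Transformation laws}
For $v\notin\Z z+\Z$, write $w^\lambda=e(\lambda v)$ and define
\begin{equation}\label{eq:Rhat}
\widehat\mR(v;z)=\frac{q^{-\frac1{24}}\mR(w;q)}{\sin(\pi v)}
-i\sum_{k\in\Z}\Big(\frac{12}k\Big)
\bigg(\sgn k-\erf\Big(\Big(k+\frac{6\im v}y\Big)\sqrt{\frac{\pi y}6}\Big)\bigg)
q^{-\frac{k^2}{24}}w^{-\frac k2}.
\end{equation}
This is $-2i\widehat A_3(v,0;z)/\eta(z)$, where $\widehat A_3$ is Zwegers'
completed Appell function. See \cite[\S4.1]{Br18}, where the classes
$k\equiv\pm1\pmod6$ appear as two separate series.

\begin{theorem}[{Zwegers \cite{Zw}; see \cite[\S\S2.4, 4.1]{Br18}}]\label{thm:Zw}
For $j,k\in\Z$ and $M=\mat abcd\in\SL_2(\Z)$,
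\begin{align*}
\widehat\mR(v+jz+k;z)&=(-1)^{j+k}w^{3j}q^{\frac32j^2}\widehat\mR(v;z),\\
\widehat\mR\Big(\frac v{cz+d};Mz\Big)&=\overline{\nu_\eta}(M)(cz+d)^{\frac12}
e\Big(-\frac{3cv^2}{2(cz+d)}\Big)\widehat\mR(v;z).
\end{align*}
\end{theorem}

As usual for Jacobi forms, we specialize to torsion points. For
$(\alpha,\xi)\in\Q^2\setminus\Z^2$ put
\[
G_{\alpha,\xi}(z)=e(-\tfrac32\alpha v)\,\widehat\mR(v;z),\qquad v=\alpha z+\xi.
\]
Theorem~\ref{thm:Zw} then says that, for $j\in\Z$,
\begin{equation}\label{eq:laws}
G_{\alpha,\xi}|M=G_{(\alpha,\xi)M},\quad
G_{\alpha+j,\xi}=(-1)^je(\tfrac32j\xi)G_{\alpha,\xi},\quad
G_{\alpha,\xi+j}=(-1)^je(-\tfrac32j\alpha)G_{\alpha,\xi}.
\end{equation}
In particular $G_{-\alpha,-\xi}=-G_{\alpha,\xi}$.

From now on, $G=G_{0,\beta}$ and $\Gamma=\pm\Gamma_1(u)$. By \eqref{eq:laws} we
have $G|\gamma=\chi(\gamma)G$ for a unitary character $\chi$ of $\Gamma$, with
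\begin{equation}\label{eq:chi}
\chi=1\ \text{ on }\Gamma_1(2u^2),\qquad
\chi(ST^uS^{-1})=(-1)^\ell e\Big(-\frac{3\ell^2}{2u}\Big).
\end{equation}
We take $\mL$ to be the space attached to this pair $(\Gamma,\chi)$. For $f$ with
$f|T=f$, write
\[
a(f;y)=\int_0^1f(z)e(-mz)\,dx.
\]
At $v=\beta$, the sum over $k$ in \eqref{eq:Rhat} contains only the negative
frequencies $-k^2/24\in m+\Z$. Hence
\begin{equation}\label{eq:aG}
a(G;y)=A(\beta;n)/\sin(\pi\beta)\qquad\text{for all }y>0.
\end{equation}

\subsection{Principal parts}
The \emph{principal part} of $f$ is a finite linear combination of powers
$q^{-\delta}$ with $\delta>0$ that differs from $f$ by a bounded function on
$y\ge\frac12$. It is unique if it exists.

\begin{lemma}\label{lem:pp}
The principal part of $G_{0,\xi}$ is $q^{-1/24}/\sin(\pi\xi)$. For
$0<\alpha\le\frac12$, that of $G_{\alpha,\xi}$ is
\[
-2i\sum_{r\ge0:\ \alpha<x_r}e\big((r+\tfrac12-\tfrac32\alpha)\xi\big)\,q^{-\delta_r(\alpha)}.
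\]
\end{lemma}

\begin{proof}
Let $0\le\alpha\le\frac12$, so that $\delta_0(\alpha)\le\frac16$. Since
$|w|=|q|^\alpha$, \eqref{eq:R} gives $\mR(w;q)=1+O(|q|)$. Up to a bounded error,
the first term of \eqref{eq:Rhat} therefore contributes
\begin{equation}\label{eq:geom}
-2i\,e(-\tfrac32\alpha v)\,q^{-\frac1{24}}\frac{w^{1/2}}{1-w}
\end{equation}
to $G_{\alpha,\xi}$. For $\alpha=0$ this is $q^{-1/24}/\sin(\pi\xi)$. For
$\alpha>0$ it is the series in the statement, extended over all $r\ge0$, and the
terms with $\delta_r(\alpha)\le0$ have a bounded sum.

In the sum over $k$ we have
$|e(-\frac32\alpha v)q^{-k^2/24}w^{-k/2}|=e^{\pi y(k+6\alpha)^2/12}$. Since
$|\sgn X-\erf X|\le e^{-X^2}$, we may replace the error function by
$\sgn(k+6\alpha)$ at a bounded cost. Only the term $k=-1$ can then survive. It
vanishes if $\alpha<\frac16$, is constant if $\alpha=\frac16$, and cancels the
term $r=0$ of \eqref{eq:geom} if $\alpha>\frac16$. Finally,
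$\delta_r(\alpha)\le\frac16-\alpha\le0$ when $r\ge1$ and $\alpha\ge\frac16$.
\end{proof}

For $M=\mat abcd\in\SL_2(\Z)$, equations \eqref{eq:t} and \eqref{eq:laws} give
\begin{equation}\label{eq:GM}
G|M^{-1}=G_{-c\beta,a\beta}=-\ep(-1)^te(-\tfrac32ta\beta)\,G_{\alpha_c,-\ep a\beta}.
\end{equation}
Up to factors of modulus one, only finitely many functions occur here.

Let $\mI$ be the finite set consisting of $(0,0)$ and the pairs $(\alpha,r)$ with
$\alpha\in\frac1u\Z$ and $0<\alpha<x_r$. For $\iota=(\alpha,r)\in\mI$, put
$\delta_\iota=\delta_r(\alpha)>0$. If $\alpha_c=\alpha$, let $\kappa_\iota(M)$ be
the coefficient of $q^{-\delta_\iota}$ in the principal part of $G|M^{-1}$.
Otherwise let $\kappa_\iota(M)=0$. Then $\kappa_\iota$ is bounded, and
\begin{equation}\label{eq:pp}
G|M^{-1}=\sum_{\iota\in\mI}\kappa_\iota(M)q^{-\delta_\iota}+O(1)\qquad(y\ge\tfrac12).
\end{equation}
Replacing $M$ by $M\gamma$ with $\gamma\in\Gamma$ does not change $\alpha_c$, so
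\begin{equation}\label{eq:equi}
\kappa_\iota(M\gamma)=\overline{\chi(\gamma)}\,\kappa_\iota(M).
\end{equation}

\subsection{Kloosterman sums}
For $c>0$, choose one matrix $M=\mat abcd$ for each unit $d$ modulo $c$, and set
\begin{equation}\label{eq:K}
K_\iota(c)=\sum_{d\,(c)^*}\kappa_\iota(M)\nu_\eta(M)\,e\Big(\frac{md-\delta_\iota a}c\Big).
\end{equation}
Trivially $K_\iota(c)\ll c$, and $K_{(\alpha,r)}(c)=0$ unless $\alpha_c=\alpha$.

\begin{lemma}\label{lem:K}
If $u\mid c$, then $K_{(0,0)}(c)=S_\infty(c)$. If $0<\alpha_c<x_r$, then
$K_{(\alpha_c,r)}(c)=2e(\frac18)S_r(c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta},
\[
K_\iota(c)=e(-\tfrac18)\sum_{d\,(c)^*}\kappa_\iota(M)e^{-\pi is(d,c)}
e\Big(\frac{nd+(\frac1{24}-\delta_\iota)a}c\Big).
\]
By Lemma~\ref{lem:pp} and \eqref{eq:GM}, in the two cases $\kappa_\iota(M)$ equals
\[
\frac{(-1)^te(-\frac32ta\beta)}{\sin(\pi a\beta)}\qquad\text{and}\qquad
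2i\ep(-1)^te\Big(-a\beta\big(\tfrac32(t-\ep\alpha_c)+\ep(r+\tfrac12)\big)\Big).
\]
Since $\beta=(t+\ep\alpha_c)/c$, the last exponential is
$e\big(-\frac ac(h_r+\frac1{24}-\delta_r(\alpha_c))\big)$.
\end{proof}

\subsection{Holomorphic modular forms in \texorpdfstring{$\mL$}{L}}

\begin{lemma}\label{lem:hol}
The only holomorphic modular form $f\in\mL$ is $f=0$. Consequently, the spectrum
of $\Delta$ on $\mL$ lies in $[\lambda_1,\infty)$ for some $\lambda_1>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi}, $\eta f$ has weight $1$ on $\Gamma_1(2u^2)$. Thus $f(24z)$ lies
in $M_{\frac12}(\Gamma_1(576u^2),\nu_\theta)$, and its exponents are
$\equiv-1\pmod{24}$. Expand it by Theorem~\ref{thm:SS}, and collect the series
for which the squarefree part of $D$ divides $6$. Their positive exponents are
never $\equiv-1\pmod{24}$, and do not occur in the other series. Their total is
therefore a constant of weight $\frac12$, hence zero. Each remaining $D$ has odd
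valuation at some prime $p\ge5$ dividing $u$.

By theta inversion, $f|S$ is a series in powers $q^\lambda$ with
$\lambda=6k^2/(DN_\psi^2)$. So each exponent $\lambda$ that occurs is zero or has
odd valuation at some prime $p\ge5$ dividing $u$, and such a prime exists if
$f\neq0$. On the other hand, $f|S|T^u=\chi(ST^uS^{-1})f|S$, so \eqref{eq:chi} gives
\[
\lambda\in-\frac{3\ell^2}{2u^2}+\frac1{24u}\Z.
\]
At every such prime, this number has the finite even valuation $-2v_p(u)$. Hence
$f=0$. The second assertion follows from Theorem~\ref{thm:Ro}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the following proposition. Its proof, in Section~\ref{sec:sums}, takes
only \S\ref{sec:poinc} from the present section.

\begin{proposition}\label{prop:conv}
For each $\iota\in\mI$, the series $\sum_{c\ge1}K_\iota(c)c^{-3/2}$ converges.
\end{proposition}

\subsection{Poincar\'e series}\label{sec:poinc}
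Let $\iota\in\mI$ and $\Psi(z)=g(y)e(-\delta_\iota x)$, where $g$ is measurable,
locally bounded, and $O(y^B)$ as $y\to0$ for some $B>\frac34$. Define the
absolutely convergent series
\[
P_\iota[\Psi]=\sum_{M\in\Gamma_\infty\backslash\SL_2(\Z)}\kappa_\iota(M)\,\Psi|M.
\]
The terms are well defined, because each element of $\Gamma_\infty$ multiplies
$\Psi$ and $q^{-\delta_\iota}$ by the same scalar. By \eqref{eq:equi},
$P_\iota[\Psi]|\gamma=\chi(\gamma)P_\iota[\Psi]$ for $\gamma\in\Gamma$.

\begin{lemma}\label{lem:unfold}
With the lines of integration directed from left to right,
\[
a(P_\iota[\Psi];y)=\sum_{c\ge1}\frac{K_\iota(c)}{c^{3/2}}
\int_{\im\zeta=c^2y}\zeta^{-\frac12}\,\Psi\Big(-\frac1\zeta\Big)
e\Big(-\frac{m\zeta}{c^2}\Big)d\zeta.
\]
\end{lemma}

\begin{proof}
The coset with $c=0$ occurs only for $\iota=(0,0)$, and it contributes nothing
because $n\ne0$. The other cosets are represented by $MT^j$, with $M$ as in
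\eqref{eq:K} and $j\in\Z$. The sum over $j$ unfolds the integral to $x\in\R$. Now
put $\zeta=c(cz+d)$, so that $Mz=\frac ac-\frac1\zeta$ and
$z=\frac\zeta{c^2}-\frac dc$.
\end{proof}

Write $s=\sigma+i\tau$. Selberg's Poincar\'e series is
\[
U_s=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\chi(\gamma)}\,
\big(y^{s+\frac12}q^m\big)\big|\gamma\qquad(\sigma>\tfrac14).
\]
By \eqref{eq:maj} with $B=\sigma+\frac34$, it is a holomorphic function of $s$
with values in $\mL$. Unfolding gives
\begin{equation}\label{eq:mellin}
\langle f,U_{\bar s}\rangle=\int_0^\infty a(f;y)\,e^{-4\pi my}y^{s-1}\,dy
\qquad(f\in\mL,\ \sigma>\tfrac14).
\end{equation}
With $\sigma_0=\min(\lambda_1,\frac15)$, define
\[
\Omega=\{s:\sigma>-\tfrac14\}\setminus(-\tfrac14,-\sigma_0],\qquad
\Omega_0=\{s:-\tfrac15\le\sigma\le1,\ |\tau|\ge1\}.
\]

\begin{lemma}\label{lem:U}
The map $s\mapsto U_s\in\mL$ extends holomorphically to $\Omega$, and it is
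bounded on $\Omega_0$.
\end{lemma}

\begin{proof}
For $\sigma>\frac14$, termwise differentiation gives
$(\Delta+s(s+\frac12))U_s=4\pi m(s+\frac12)U_{s+1}$. For $s\in\Omega$, the number
$-s(s+\frac12)$ has imaginary part $-2(\sigma+\frac14)\tau$, and if it is real,
it is at most $\sigma_0/2<\lambda_1$. By Lemma~\ref{lem:hol} it lies outside the
spectrum. Hence
\[
U_s=4\pi m(s+\tfrac12)\big(\Delta+s(s+\tfrac12)\big)^{-1}U_{s+1}
\]
gives the continuation. On $\Omega_0$ we have $\|U_{s+1}\|\ll1$ by
\eqref{eq:maj}, and the resolvent has norm at most $10/|\tau|$ by
self-adjointness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Psi_\iota(z)$ equal $q^{-\delta_\iota}$ for $y>1$ and $0$ otherwise, and put
\[
\Phi=G-\sum_{\iota\in\mI}P_\iota[\Psi_\iota].
\]
Thus $\Phi$ is $G$ with its principal part removed inside each Ford circle. If
$z\in\mF$ and $M'\notin\Gamma_\infty$, then $\im M'z\le\min(y,1/y)\le1$. So on
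$\mF$ we have $\Phi|M^{-1}=G|M^{-1}-\sum_\iota\kappa_\iota(M)\Psi_\iota$ for every
$M\in\SL_2(\Z)$. This is bounded by \eqref{eq:pp}, and therefore $\Phi\in\mL$.

We compute $a(\Phi;y)$ by Lemma~\ref{lem:unfold}. The function
$\Psi_\iota(-1/\zeta)$ equals $e(\delta_\iota/\zeta)$ inside the circle
$\mC=\{|\zeta-\frac i2|=\frac12\}$ and vanishes outside it. Each integral thus runs
over a horizontal chord of $\mC$, and by Cauchy's theorem we may replace the chord
by the arc above it. With $\mC$ oriented clockwise, \eqref{eq:aG} gives
\begin{equation}\label{eq:aPhi}
a(\Phi;y)=\frac{A(\beta;n)}{\sin(\pi\beta)}
-\sum_{\iota\in\mI}\int_\mC\zeta^{-\frac12}e\Big(\frac{\delta_\iota}\zeta\Big)
\sum_{\substack{c\ge1\\c^2y<\im\zeta}}\frac{K_\iota(c)}{c^{3/2}}\,
e\Big(-\frac{m\zeta}{c^2}\Big)\,d\zeta.
\end{equation}
On $\mC$ we have $e(-m\zeta/c^2)=1+O(c^{-2})$. By Proposition~\ref{prop:conv} and
$K_\iota(c)\ll c$, the inner sum is a partial sum of a series that converges
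uniformly on $\mC$. Moreover, $|e(\delta_\iota/\zeta)|$ is constant on $\mC$ and
$|\zeta|^{-1/2}$ is integrable. Hence $a(\Phi;y)$ is bounded, and by dominated
convergence its limit as $y\to0$ is
\begin{equation}\label{eq:E}
E=\frac{A(\beta;n)}{\sin(\pi\beta)}-\sum_{\iota\in\mI}\sum_{c\ge1}
\frac{K_\iota(c)}{c^{3/2}}\int_\mC\zeta^{-\frac12}
e\Big(\frac{\delta_\iota}\zeta-\frac{m\zeta}{c^2}\Big)d\zeta.
\end{equation}

Since $a(\Phi;y)$ is bounded, both sides of \eqref{eq:mellin} with $f=\Phi$ are
holomorphic for $\sigma>0$, so they agree there. By Lemma~\ref{lem:U}, $U_s$ is
holomorphic at $s=0$. Therefore
\[
E=\lim_{s\to0^+}s\int_0^\infty a(\Phi;y)e^{-4\pi my}y^{s-1}dy
=\lim_{s\to0^+}s\,\langle\Phi,U_s\rangle=0.
\]

It remains to evaluate the integral in \eqref{eq:E}. Write $\delta=\delta_\iota$,
substitute $\zeta=i/v$, expand in powers of $m$, and apply Hankel's formula for
$1/\Gamma$. The integral becomes
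\begin{align*}
\frac{e(-\frac18)}i\int_{1-i\infty}^{1+i\infty}v^{-\frac32}
e^{2\pi\delta v+2\pi m/(c^2v)}dv
&=2\pi e(-\tfrac18)\sum_{j\ge0}
\frac{(2\pi m/c^2)^j(2\pi\delta)^{j+\frac12}}{j!\,\Gamma(j+\frac32)}\\
&=2\pi e(-\tfrac18)\sqrt c\,\Big(\frac\delta m\Big)^{\frac14}
I_{\frac12}\Big(\frac{4\pi\sqrt{\delta m}}c\Big).
\end{align*}
Insert this and Lemma~\ref{lem:K} into $E=0$. The index $\iota=(0,0)$, for which
$\delta=\frac1{24}$, gives the first series in \eqref{eq:main}. For each $r$, the
finitely many convergent series with $\iota=(\alpha,r)$ and $\alpha>0$ add up to the
$r$-th series in the second line. \qed

\subsection{Agreement with Sun's Kloosterman sums}\label{sec:match}
We now prove \eqref{eq:match}. Let $u=p\ge5$ be prime. For
$\gamma=\mat abcd\in\Gamma_0(p)$ with $a,c>0$, let $L$ be the least positive
residue of $a\ell$ modulo $p$, and put
\[
\mu=e\Big(\frac{3cdL^2}{2p^2}\Big)(-1)^{cL/p+\lfloor dL/p\rfloor}.
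\]
Written out entrywise, with $\delta=\delta_r(\alpha_a)$, the definitions in
\cite[\S4.3]{Sun} are
\begin{align*}
S^{(\ell)}_{\infty\infty}(0,n,c,\mu_p)&=\sum_{d\,(c)^*}
\frac{\overline\mu\,\nu_\eta(\gamma)}{\sin(\pi L/p)}\,e\Big(\frac{md-a/24}c\Big),\\
S^{(\ell)}_{0\infty}(\lceil-p\delta\rceil,n,a,\mu_p;r)&=\sum_{b\,(a)^*}
\overline\mu\,\nu_\eta(\gamma)\,e\Big(\frac{mb+\delta c}a\Big),
\end{align*}
where the given row is completed to such a matrix $\gamma$.

By \eqref{eq:laws}, $G_{0,L/p}|\gamma=G_{cL/p,dL/p}=\mu G$. Hence
$G|\gamma^{-1}=\overline\mu\,G_{0,L/p}$, and the first sum is $K_{(0,0)}(c)$ by
Lemma~\ref{lem:pp}. For the second sum take $M=S\gamma=\mat{-c}{-d}ab$. Then
$\nu_\eta(M)=e(-\frac18)\nu_\eta(\gamma)$ because $a,c>0$, and
\[
G|M^{-1}=\overline\mu\,G_{-L/p,0}=-\overline\mu\,G_{\alpha_a,0}.
\]
So $\kappa_{(\alpha_a,r)}(M)=2i\overline\mu$, and $K_{(\alpha_a,r)}(a)$ is
$2e(\frac18)$ times the second sum. Lemma~\ref{lem:K} now gives \eqref{eq:match}.

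\section{Sums of Kloosterman sums}\label{sec:sums}

In this section we prove Proposition~\ref{prop:conv}. We fix $\iota\in\mI$ and drop
it from the notation.

\subsection{The Kloosterman zeta function}
The series
\[
Z(s)=\sum_{c\ge1}K(c)\,c^{-\frac32-2s}
\]
converges absolutely for $\sigma>\frac14$.

\begin{lemma}\label{lem:Z}
The function $Z$ extends holomorphically to $\Omega$, and
$Z(s)\ll|\tau|^{1/2}$ on $\Omega_0$.
\end{lemma}

\begin{proof}
Let $V_s=P[y^{s+1}e(-\delta\bar z)]$. By \eqref{eq:maj} with $B=\sigma+\frac54$,
this is a holomorphic $\mL$-valued function on $\sigma>-\frac14$, bounded on
$\Omega_0$. By Lemma~\ref{lem:U}, $\langle V_s,U_{\bar s}\rangle$ is holomorphic on
$\Omega$ and bounded on $\Omega_0$.

For $\sigma>\frac14$, \eqref{eq:mellin} and Lemma~\ref{lem:unfold} give
\begin{equation}\label{eq:VU}
\langle V_s,U_{\bar s}\rangle=\sum_{c\ge1}\frac{K(c)}{c^{3/2+2s}}J_c(s),
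\end{equation}
where, with $d\omega$ the hyperbolic measure,
\[
J_c(s)=\int_\HH\zeta^{-\frac12}\Big(\im\zeta\cdot\im\frac{-1}\zeta\Big)^{s+1}
e\Big(\frac\delta{\bar\zeta}-\frac{m\bar\zeta}{c^2}\Big)d\omega(\zeta).
\]
In the coordinates $-1/\zeta=\rho e^{i\theta}$ this is
\[
J_c(s)=-i\int_0^\pi e^{i\theta/2}(\sin\theta)^{2s}\int_0^\infty
e(-\delta\rho e^{-i\theta})\,e\Big(\frac{me^{i\theta}}{c^2\rho}\Big)
\frac{d\rho}{\sqrt\rho}\,d\theta.
\]
The two factors $e(\cdot)$ have modulus $e^{-2\pi\delta\rho\sin\theta}$ and at most
$1$, respectively. So the double integral converges absolutely for
$\sigma>-\frac14$, uniformly in $c$. This also justifies the interchange of sum and
integral in \eqref{eq:VU}.

Let $J(s)$ be the same integral with the second factor $e(\cdot)$ replaced by $1$.
Its inner integral is $(2\delta)^{-1/2}e(-\frac18)e^{i\theta/2}$, so
\[
J(s)=\frac{e(-\frac18)}{\sqrt{2\delta}}\int_0^\pi(\sin\theta)^{2s+1}d\theta
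=e(-\tfrac18)\sqrt{\frac\pi{2\delta}}\,\frac{\Gamma(s+1)}{\Gamma(s+\frac32)}.
\]
Uniformly for $\sigma>-\frac14$, we have
\[
J_c(s)-J(s)\ll\int_0^\infty\min\Big(1,\frac1{c^2\rho}\Big)\frac{d\rho}{\sqrt\rho}=\frac4c.
\]
Now rewrite \eqref{eq:VU} as
\[
J(s)Z(s)=\langle V_s,U_{\bar s}\rangle-\sum_{c\ge1}\frac{K(c)}{c^{3/2+2s}}\big(J_c(s)-J(s)\big).
\]
The terms of the last series are $O(c^{-3/2-2\sigma})$. Hence the right side is
holomorphic on $\Omega$ and bounded on $\Omega_0$. Finally, $J$ has no zero in
$\Omega$, and $1/J(s)\ll|\tau|^{1/2}$ on $\Omega_0$ by Stirling's formula.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $X\ge2$ and $h=X^{-3/5}$. The formula
$\frac1{2\pi i}\int_{(1)}Y^ss^{-2}ds=\max(\log Y,0)$ gives
\begin{equation}\label{eq:perron}
\frac1{2\pi i}\int_{(1)}Z(s)X^{2s}\,\frac{e^{2hs}-1}{2hs^2}\,ds
=\sum_{c\ge1}\frac{K(c)}{c^{3/2}}W(c),
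\end{equation}
where $0\le W\le1$, $W(c)=1$ for $c\le X$, and $W(c)=0$ for $c\ge Xe^h$. Since
$K(c)\ll c$, the terms with $c>X$ contribute $O((hX+1)X^{-1/2})=O(X^{-1/10})$.

By Lemma~\ref{lem:Z}, we may move the contour to the two rays $\sigma=-\frac15$,
$|\tau|\ge1$, joined by straight segments through the point $-\sigma_0/2$. The only
pole crossed is at $s=0$, with residue $Z(0)$. On the new contour
$|e^{2hs}-1|\le2\min(1,h|s|)$. So the segments contribute $O(X^{-\sigma_0})$, and
the rays contribute
\[
\ll X^{-\frac25}\int_1^\infty\tau^{\frac12}\min\Big(\frac1\tau,\frac1{h\tau^2}\Big)d\tau
\ll X^{-\frac25}h^{-\frac12}=X^{-\frac1{10}}.
\]
Therefore $\sum_{c\le X}K(c)c^{-3/2}\to Z(0)$ as $X\to\infty$.
\end{proof}

\begin{thebibliography}{Sun24b}

\bibitem[AA25]{AA} N. Andersen and G. Anderson, \emph{Transcendental formulas for
the coefficients of Ramanujan's mock theta functions}, arXiv:2509.02777.

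\bibitem[Bri09]{Br09} K. Bringmann, \emph{Asymptotics for rank partition
functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3483--3500.

\bibitem[Bri18]{Br18} K. Bringmann, \emph{Taylor coefficients of non-holomorphic
Jacobi forms and applications}, Res. Math. Sci. \textbf{5} (2018);
arXiv:1707.02703.

\bibitem[BO06]{BO06} K. Bringmann and K. Ono, \emph{The $f(q)$ mock theta function
conjecture and partition ranks}, Invent. Math. \textbf{165} (2006), 243--266.

\bibitem[BO12]{BO12} K. Bringmann and K. Ono, \emph{Coefficients of harmonic Maass
forms}, in Partitions, $q$-series, and modular forms, Dev. Math. \textbf{23},
Springer, 2012, 23--38.

\bibitem[Gar19]{Ga} F. Garvan, \emph{Transformation properties for Dyson's rank
function}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1601.05781.

\bibitem[GS83]{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums},
Invent. Math. \textbf{71} (1983), 243--250.

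\bibitem[JU26]{JU} C. Jennings-Shaffer and A. K. Uncu, \emph{Agentic $q$-series and
modular forms}, arXiv:2612.40125.

\bibitem[Rad37]{Rad37} H. Rademacher, \emph{On the partition function $p(n)$}, Proc.
London Math. Soc. (2) \textbf{43} (1937), 241--254.

\bibitem[Rad43]{Rad43} H. Rademacher, \emph{On the expansion of the partition
function in a series}, Ann. of Math. (2) \textbf{44} (1943), 416--422.

\bibitem[Roe66]{Ro} W. Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in
der hyperbolischen Ebene I, II}, Math. Ann. \textbf{167} (1966), 292--337;
\textbf{168} (1967), 261--324.

\bibitem[Sar84]{Sa} P. Sarnak, \emph{Additive number theory and Maass forms}, in
Number theory (New York, 1982), Lecture Notes in Math. \textbf{1052}, Springer,
1984, 286--309.

\bibitem[Sel65]{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of
modular forms}, Proc. Sympos. Pure Math. \textbf{8}, Amer. Math. Soc., 1965, 1--15.

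\bibitem[SS77]{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight
$1/2$}, in Modular functions of one variable VI, Lecture Notes in Math.
\textbf{627}, Springer, 1977, 27--67.

\bibitem[Sun24a]{Sun3} Q. Sun, \emph{Uniform bounds for Kloosterman sums of
half-integral weight with applications}, Forum Math. (2024).

\bibitem[Sun24b]{Sun} Q. Sun, \emph{Exact formulae for ranks of partitions},
arXiv:2406.06294.

\bibitem[Zwe19]{Zw} S. Zwegers, \emph{Multivariable Appell functions and
nonholomorphic Jacobi forms}, Res. Math. Sci. \textbf{6} (2019).

\end{thebibliography}

\end{document}
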